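# Classification of Self-Dual Supersymmetric Theories and Supergravities in Atiyah–Ward Space-Time

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We classify the supersymmetric self-dual theories of finitely many massless fields in a flat space-time of signature $(2,2)$. We work in the light-cone gauge and allow any number $N$ of supersymmetries, any spins and multiplicities, and any number of derivatives. Supersymmetry forces a chiral field equation to be integrable and to be the Grassmann extension of a smaller self-dual theory. The self-dual theories with a graviton are in one-to-one correspondence with graded unital *Jordan–Lie* superalgebras, and all other self-dual theories are truncations of these. We determine the general gauging of matter-coupled $N$-extended self-dual supergravity. The models with an action, one graviton, $N$ gravitini and no higher spins are listed for every $N$. We also prove a sharp form of the "no-go" barrier of Ketov, Nishino and Gates, and improve Siegel's bound on vanishing loop graphs.

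## 1. Introduction

The *self-dual Yang–Mills* (SDYM) and self-dual gravity equations have long been studied for two reasons. They are conjectured to yield the integrable systems of lower dimensions by reduction [1], and they describe the backgrounds of $N=2$ strings [2]. Both roles favour the signature $(2,2)$, named the *Atiyah–Ward* (AW) space-time by Ketov, Nishino and Gates [3]. These authors constructed SDYM theories with $N=1,2$, *self-dual supergravities* (SDSG) with $N=1,2,4$, and self-dual scalar and tensor multiplets. They argued that $N=4$ SDYM needs additional propagating fields, and expected the same for SDSG with $N>4$.

By admitting negative helicities, Siegel obtained $N=4$ SDYM [4] and gauged $N=8$ SDSG [5]; see also Ref. [6]. The Yang–Mills and supergravity multiplets were later extended to arbitrary $N$ [7,8]. Supersymmetric higher-spin vertices and models are known as well [9].

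These constructions start from a chosen set of fields. The question of which self-dual theories exist at all has been studied mainly for bosons. Metsaev's light-cone consistency condition leads to chiral higher-spin gravity [10], which Ponomarev rewrote as an SDYM equation for an infinite-dimensional Lie algebra [11]. That algebra is closely related to the Moyal deformation of self-dual gravity [12], and the same conditions on couplings arise in celestial holography [13]. The closest work to ours is that of Serrani [14,15]. He solved these conditions for products of two couplings, classified the bosonic one-derivative and two-derivative theories with prescribed colour structures, and gave higher-derivative examples. To our knowledge, the classification for arbitrary multiplicities and numbers of derivatives has remained open, with or without supersymmetry.

Our purpose is to give this classification. The main point is that, in the presence of a graviton, *all* vertices are fixed by the one-derivative vertex, the two-derivative vertex and a single element of helicity zero. Grassmann extensions and Moyal brackets were known to produce self-dual theories. We prove the converse, that they produce all of them.

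Sect. 2 defines the class of theories. Sect. 3 solves the conditions of supersymmetry (Theorem 1), and sect. 4 solves the condition of self-duality (Theorem 2). Sect. 5 treats gauged SDSG (Theorem 3), and sect. 6 lists the models with an action (Theorem 4). The "no-go" barrier is the subject of sect. 7, and sect. 8 contains our conclusions. Sign conventions are in Appendix A, the Lorentz generators and gauged supercharges in Appendix B, and loop graphs in Appendix C.

## 2. Self-Duality in 2 + 2 Dimensions

### 2.1. Light-Cone Field Equations

We use coordinates $x^A,y^A$ with $A=1,2$ and the metric $dx^1dy^2-dx^2dy^1$. The first $SL(2,\mathbf R)$ factor of the Lorentz group acts on the index $A$, and the second mixes $x$ with $y$. We write

$$\partial_A=\frac{\partial}{\partial y^A},\qquad \tilde\partial_A=\frac{\partial}{\partial x^A},\qquad \Box=\tilde\partial_1\partial_2-\tilde\partial_2\partial_1,\qquad \langle p,q\rangle=p_1q_2-p_2q_1 .$$

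In the light-cone gauge each helicity state is described by one function. We collect these functions into a field $\Phi$ with values in a real finite-dimensional space $V=\bigoplus_hV_h$, graded by the helicity $h\in\frac12\mathbf Z$. Half-integer helicities are fermionic, and the corresponding signs are left implicit (Appendix A).

By a *chiral equation* we mean

$$\Box\Phi+[\partial_1\Phi,\partial_2\Phi]_\star=0 ,\tag{2.1}$$

where the bracket is a bidifferential operator in $y$ given by

$$[a\,e^{p\cdot y},b\,e^{q\cdot y}]_\star=[a,b]_{\langle p,q\rangle}\,e^{(p+q)\cdot y},\qquad [a,b]_t=\sum_{n\ge0}\frac{t^n}{n!}[a,b]_{(n)}=-[b,a]_{-t}.\tag{2.2}$$

The coupling constants are arbitrary bilinear maps

$$[\ ,\ ]_{(n)}:\ V_h\times V_{h'}\to V_{h+h'-1-n}.\tag{2.3}$$

Apart from a derivative-free term, this is the most general quadratic interaction that involves only $y$-derivatives and respects the first $SL(2,\mathbf R)$ and the boost in the second. Indeed, an invariant polynomial in $p,q$ is a polynomial in $\langle p,q\rangle$, and the boost fixes its degree. These are the light-cone cubic vertices of positive total helicity [10,11]. The map $[\ ,\ ]_{(n)}$ is an $(n+1)$-derivative vertex in the covariant counting.

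Take three exponentials with momenta $p,q,r$, and put $u=\langle p,q\rangle$, $v=\langle q,r\rangle$, $w=\langle r,p\rangle$. These variables are independent. The Jacobiator $J_\star$ of $[\ ,\ ]_\star$ then becomes

$$J(a,b,c)=[[a,b]_u,c]_{v-w}+[[b,c]_v,a]_{w-u}+[[c,a]_w,b]_{u-v}.\tag{2.4}$$

Following Ref. [11], we call $V$ a *self-dual theory* if $J=0$. In that case eq. (2.1) is the SDYM equation for the Lie bracket $[\ ,\ ]_\star$. It has the Lax pair $\nabla_A-\zeta\partial_A$, where

$$\nabla_A=\tilde\partial_A+[\partial_A\Phi,\ \cdot\ ]_\star ,\tag{2.5}$$

and it is Poincaré invariant (Appendix B).

A Lie algebra placed at $h=1$ gives the usual SDYM equation. A single element $e$ at $h=2$ with $[e,e]_t=te$ gives Plebanski's second equation for self-dual gravity [16].

### 2.2. Symmetries

In this subsection we do not assume $J=0$. We treat $x^2$ as time and eliminate $\tilde\partial_2\Phi$ by eq. (2.1). As usual in the light-cone gauge, a variation $\delta\Phi=\sigma$ may be any formal power series in $\Phi$ without constant term, whose terms are built polynomially from the coordinates and from $\tilde\partial_1,\partial_1,\partial_2,\partial_1^{-1}$. It is a *symmetry* if it solves the linearized equation

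$$\mathcal L\sigma\equiv\nabla_1\partial_2\sigma-\nabla_2\partial_1\sigma=\partial_2\nabla_1\sigma-\partial_1\nabla_2\sigma=0 .\tag{2.6}$$

A term of order $k$ is determined by its value on $k$ free waves $a_j\exp\big(p_j\cdot(y+\zeta_jx)\big)$. The coefficient of the resulting exponential is polynomial in the $\zeta_j$. The operator $\Box$ multiplies that exponential by

$$\Delta=\sum_{j<l}(\zeta_j-\zeta_l)\langle p_j,p_l\rangle .$$

If $\sigma$ starts with a term $\sigma_k$ of order $k\ge2$, the order-$k$ part of $\mathcal L\sigma$ is $\Box\sigma_k$. This gives two rules.

**(A)** *A symmetry is determined by its linear part.* This is because $\Delta\neq0$ generically, and $\Box$ then annihilates no non-zero polynomial multiple of the exponential.

**(B)** *Let $\sigma$ start at order $k\ge2$ and contain no explicit coordinates. If the order-$k$ part of $\mathcal L\sigma$ contains no $x$-derivatives, then this part and $\sigma_k$ both vanish.* Indeed, $\Delta\sigma_k$ is then independent of the $\zeta_j$, and it vanishes when they coincide.

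We also need the recursion operator $\mathcal R\sigma=\partial_1^{-1}\nabla_1\sigma$, familiar from SDYM theory [17]. If $\sigma$ is a symmetry, eq. (2.6) gives $\partial_A\mathcal R\sigma=\nabla_A\sigma$ for both values of $A$. Using eq. (2.1), we find

$$\mathcal L\,\mathcal R\sigma=[\nabla_1,\nabla_2]\,\sigma=-J_\star(\partial_1\Phi,\partial_2\Phi,\sigma).\tag{2.7}$$

Thus in a self-dual theory $\mathcal R$ maps symmetries to symmetries.

## 3. Supersymmetry and Self-Duality

A free wave has the momentum $(p_A,\zeta p_A)$. On such waves the $N$-extended super-Poincaré algebra without central charges is represented by the supercharges $p_A\theta^i$ and $(D_i,\zeta D_i)$. Here $\theta^i$ and $D_i$ are constant odd operators on $V$ that lower and raise the helicity by $\frac12$, respectively. They obey

$$D_i\theta^j+\theta^jD_i=\delta_i^j,\qquad D_iD_j=-D_jD_i,\qquad \theta^i\theta^j=-\theta^j\theta^i .\tag{3.1}$$

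We say that a chiral equation has *$N$-extended supersymmetry* if it has translation-invariant symmetries with these linear parts. Their non-linear terms are unrestricted, and we still do not assume $J=0$.

First, let $X$ be $D_i$ or $\theta^i\partial_A$. The corresponding supercharge is $X\Phi+\sigma$, where $\sigma$ starts at second order and

$$\mathcal L\sigma=X[\partial_1\Phi,\partial_2\Phi]_\star-[X\partial_1\Phi,\partial_2\Phi]_\star-[\partial_1\Phi,X\partial_2\Phi]_\star .$$

This vanishes by rule (B). On two waves we obtain, after dividing by $\langle p,q\rangle$,

$$D_i[a,b]_t=[D_ia,b]_t+[a,D_ib]_t ,\tag{3.2}$$

and $(p+q)_A\theta^i[a,b]_t=p_A[\theta^ia,b]_t+q_A[a,\theta^ib]_t$. Since $p$ and $q$ are linearly independent, the latter means

$$\theta^i[a,b]_t=[\theta^ia,b]_t=[a,\theta^ib]_t .\tag{3.3}$$

An operator obeying eq. (3.2) is a *derivation*. An operator obeying eq. (3.3) is said to lie in the *centroid*.

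Every representation of eq. (3.1) is a sum of Fock spaces. Hence

$$V=\Lambda_N\otimes W,\qquad W=\bigcap_i\ker D_i ,\tag{3.4}$$

where $\Lambda_N$ is the Grassmann algebra of the $\theta^i$ and $D_i=\partial/\partial\theta^i$. The space $W$ of top components is closed under the brackets by eq. (3.2). By eq. (3.3), the brackets on $V$ are the $\Lambda_N$-bilinear extension of those on $W$.

Next we consider the supercharge with linear part $\zeta D_1$. The variation $D_1\Phi$ is a symmetry by eq. (3.2), so we can write this supercharge as $\mathcal RD_1\Phi+\sigma$, with $\sigma$ starting at second order. Eq. (2.7) gives

$$\mathcal L\sigma=J_\star(\partial_1\Phi,\partial_2\Phi,D_1\Phi).$$

The right-hand side is cubic and has no $x$-derivatives. Rule (B), applied with $k=2$ and then with $k=3$, shows that it vanishes. On three waves this reads

$$v\,J(D_1a,b,c)+w\,J(a,D_1b,c)+u\,J(a,b,D_1c)=0 .\tag{3.5}$$

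We take $a=\theta^1a'$ with $a',b,c\in W$. Only the first term survives, so $J(a',b,c)=0$. Thus $J$ vanishes on $W$, and by eq. (3.3) on all of $V$.

Conversely, let $W$ be any self-dual theory. Then $\Lambda_N\otimes W$ is self-dual, and $D_i\Phi$, $\theta^i\partial_A\Phi$ and $\mathcal RD_i\Phi$ are symmetries. They close into the super-Poincaré algebra by rule (A). We have proved:

**Theorem 1.** *For $N\ge1$, a chiral equation has $N$-extended supersymmetry if and only if $V=\Lambda_N\otimes W$, where $W$ is a self-dual theory and the brackets are $\Lambda_N$-bilinear. In particular, every supersymmetric chiral equation is self-dual.*

The last statement has precedents. For bosons, Lorentz invariance alone implies $J=0$, apart from certain scalar exchanges [11,14,15]. Ref. [18] derived the celestial Jacobi identity from supersymmetry in effective field theories.

The SDYM and SDSG multiplets of Ref. [3] correspond to a Lie algebra $W=W_1$ and to $W=\mathbf Re$. The reduction of their superspace constraints to eq. (2.1) is given in Refs. [4,5]. The self-dual scalar and tensor multiplets of Ref. [3] have the spectra $W=W_{1/2}$ and $W=W_0$.

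## 4. General Self-Dual Couplings

It remains to solve $J=0$. We denote the two lowest brackets by

$$\{a,b\}=[a,b]_{(0)},\qquad ab=[a,b]_{(1)} .$$

The first is antisymmetric and the second is symmetric.

### 4.1. Jordan–Lie Superalgebras

The coefficients of $1$, $u$ and $uv$ in the equation $J=0$ are

$$\{\{a,b\},c\}+\{\{b,c\},a\}+\{\{c,a\},b\}=0,\tag{4.1a}$$

$$\{ab,c\}=a\{b,c\}+\{a,c\}b,\tag{4.1b}$$

$$(ab)c-a(bc)=[\{c,a\},b]_{(2)} .\tag{4.1c}$$

The operator $\partial_u+\partial_w$ annihilates the second term of eq. (2.4), and $\partial_u+\partial_v$ annihilates the third. Their product acts on the first term $[[a,b]_u,c]_s$ as $\partial_u^2-\partial_s^2$. Therefore

$$[[a,b]_{(m+2)},c]_{(n)}=[[a,b]_{(m)},c]_{(n+2)}\qquad(m,n\ge0).\tag{4.2}$$

This is the operator form of the factorial law for products of couplings [10,14,15].

We need one more consequence of $J=0$. Suppose that $\{c,a\}=0$ for all $a$. Setting $w=0$ in eq. (2.4) and taking the coefficient of $v$ gives $c\,[a,b]_u=[a,cb]_u$. By skew symmetry,

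$$\{c,\ \cdot\ \}=0\quad\Longrightarrow\quad\text{multiplication by }c\text{ lies in the centroid.}\tag{4.3}$$

A graded *Jordan–Lie superalgebra* is a graded space with three operations:

- an antisymmetric bracket $V_h\times V_{h'}\to V_{h+h'-1}$;
- a symmetric product $V_h\times V_{h'}\to V_{h+h'-2}$;
- an operator $T:V_h\to V_{h-2}$ in the centroid of both.

They are subject to eqs. (4.1a), (4.1b) and

$$(ab)c-a(bc)=T\{\{c,a\},b\}.\tag{4.4}$$

For a numerical $T$ these axioms are due to Grgin and Petersen, and they also define the Livernet–Loday operad [19]. For $T=0$ they define a Poisson superalgebra.

Given such an algebra, we set $[a,b]_{(2k)}=T^k\{a,b\}$ and $[a,b]_{(2k+1)}=T^k(ab)$, that is,

$$[a,b]_t=\cosh\big(t\sqrt T\big)\,\{a,b\}+\frac{\sinh\big(t\sqrt T\big)}{\sqrt T}\,(ab).\tag{4.5}$$

This is a self-dual theory. To see it, note that eq. (4.5) implies $\partial_u^2J=\partial_v^2J=\partial_w^2J=TJ$. By cyclic symmetry it is then enough to check the coefficients of $1$, $u$, $uv$ and $uvw$. The first three vanish by the axioms. The last is

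$$-T\big(\{ab,c\}+\{bc,a\}+\{ca,b\}\big),$$

which vanishes by eq. (4.1b).

Eq. (4.5) has a simple meaning. Adjoin a symbol $\hbar$ with $\hbar^2=T$. The axioms say that $a*b=ab+\hbar\{a,b\}$ is associative, and

$$2\hbar\,[a,b]_t=e^{t\hbar}\,a*b-e^{-t\hbar}\,b*a .$$

So $[\ ,\ ]_\star$ is a Moyal bracket with coefficients in an associative superalgebra.

### 4.2. Theories with a Graviton

We call $e\in V_2$ a *graviton* if it obeys the equivalence principle, $ea=a$ for all $a$.

This property follows from the Einstein self-coupling $ee=e$, up to decoupled fields. To show this, put $L=e\,\cdot$ and $K=\{e,\cdot\,\}$. Eqs. (4.1b) and (4.1c) with $a=b=e$ give

$$Kc=2LKc,\qquad Lc-L^2c=-[Kc,e]_{(2)} .$$

The operator $K$ raises the helicity, so it is nilpotent. If $K\ne0$, some $c\neq0$ lies in both its image and its kernel. Then $Lc=\frac12c$ and $Lc=L^2c$, which is impossible. Hence $K=0$ and $L^2=L$, and $L$ lies in the centroid by eq. (4.3). It follows that $LV$ and $(1-L)V$ are mutually non-interacting theories, and $e$ is a graviton of the first.

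Now let $V$ have a graviton, and define $Ta=[a,e]_{(3)}$. Eq. (4.2) with $c=e$ and $n=1$ gives

$$[a,b]_{(m+2)}=T[a,b]_{(m)} .$$

The same equation with $b=e$ and $m=1$ gives

$$[Ta,c]_{(n)}=[a,c]_{(n+2)}=T[a,c]_{(n)} .$$

Thus $T$ lies in the centroid, the brackets have the form (4.5), and eq. (4.1c) becomes eq. (4.4). So $V$ is a Jordan–Lie superalgebra with unit $e$. The operator $T$ is multiplication by the single element

$$\kappa=[e,e]_{(3)}\in V_0,\qquad\{\kappa,\ \cdot\ \}=0 .\tag{4.6}$$

This element tells us which scalar field is sourced by the square of the Weyl curvature.

### 4.3. Theories without a Graviton

A self-dual theory can be truncated in two ways. One may restrict $\Phi$ to a subalgebra. One may also discard *spectators*, meaning fields whose brackets with all fields vanish. We now show that these two operations produce every self-dual theory $V$ from one with a graviton. The argument is modelled on the universal central extension of a Lie algebra.

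Let $U$ be spanned by symbols $(a|b)_{(n)}$, bilinear in $a,b\in V$ and graded as in eq. (2.3). Form the series $(a|b)_t$ as in eq. (2.2), and impose the relations

$$(a|b)_t=-(b|a)_{-t},\qquad([a,b]_u|c)_{v-w}+([b,c]_v|a)_{w-u}+([c,a]_w|b)_{u-v}=0 .\tag{4.7}$$

Since $V$ is self-dual, $(a|b)_{(n)}\mapsto[a,b]_{(n)}$ defines a map $\rho:U\to V$.

The operator $-(\partial_u\partial_v+\partial_v\partial_w+\partial_w\partial_u)$ acts on each term of the second relation as the second derivative with respect to the outer argument. Hence the shift

$$T(a|b)_{(n)}=(a|b)_{(n+2)}$$

preserves the relations and is well defined on $U$. The argument that gave eq. (4.2) also applies to eq. (4.7), and yields

$$(\rho T\xi\,|\,c)_{(n)}=T(\rho\,\xi\,|\,c)_{(n)}\qquad(\xi\in U).\tag{4.8}$$

Put $\mathcal A=U\oplus V[T]$. Extend the symbols $\mathbf R[T]$-bilinearly to $V[T]$, and extend $\rho$ by the identity on $V[T]$. Define

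$$[\xi,\xi']_{(n)}=(\rho\,\xi\,|\,\rho\,\xi')_{(n)}\qquad(\xi,\xi'\in\mathcal A).$$

Then $[\ ,\ ]_{(n+2)}=T[\ ,\ ]_{(n)}$, and $T$ lies in the centroid by eq. (4.8). It therefore suffices to check $J=0$ on $\mathcal B=U\oplus V$, where it is the relation (4.7). So $\mathcal A$ is a Jordan–Lie superalgebra with the self-dual subalgebra $\mathcal B$. The map $\rho:\mathcal B\to V$ is a surjective homomorphism, and its kernel consists of spectators.

We add a graviton by passing to $\mathcal A^+=\mathcal A\oplus\mathbf R[T]e$, with $e\xi=\xi$ and $\{e,\xi\}=0$. The axioms hold trivially when an argument is $e$.

Finally, we make the spectrum finite. The algebra $\mathcal A^+$ is a finitely generated $\mathbf R[T]$-module, so $\mathcal A^+/T^k\mathcal A^+$ is finite-dimensional. For large $k$, all helicities in the ideal $T^k\mathcal A^+$ lie below those of $V$. Then $\rho$ descends to the image of $\mathcal B$ in the quotient.

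Subsects. 4.1–4.3 together prove:

**Theorem 2.** *Eq. (4.5) is a one-to-one correspondence between finite-dimensional graded unital Jordan–Lie superalgebras and self-dual theories with a graviton. The self-dual theories are exactly those obtained from these by restricting to a subalgebra and discarding spectators.*

Theorems 1 and 2 classify the supersymmetric chiral equations for all $N\ge1$.

The proof of the one-to-one correspondence did not use finiteness. It holds for infinite spectra if $[a,b]_t$ is read as a formal series. For example, $\mathbf R[T,T^{-1}]e$ gives chiral higher-spin gravity with even spins.

## 5. $N$-Extended Self-Dual Supergravity

In gauged SDSG only half of the supercharges commute with translations [5], so Theorem 1 does not apply directly. We therefore assume only that half. An *$N$-extended SDSG* is a self-dual theory with the following properties:

- $V_h=0$ for $h>2$, and $V_2$ is spanned by a graviton $e$;
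- there are $N$ anticommuting odd derivations $D_i$ that raise the helicity by $\frac12$;
- there are gravitini $\chi^i\in V_{3/2}$ with $D_i\chi^j=\delta_i^j\,e$.

The remaining supercharges then exist automatically (Appendix B).

### 5.1. Twisting

Let $X_r$ be anticommuting odd derivations of a self-dual theory, each raising the helicity by $\frac12$. For a symmetric matrix $g^{rs}$, put $\Pi=-g^{rs}X_r\otimes X_s$. Writing $m_t(a\otimes b)=[a,b]_t$, we define the *twisted* brackets by a shift of Moyal type:

$$m^\Pi_t=m_{t+\Pi}=\sum_{k\ge0}\frac1{k!}\,(\partial_t^km_t)\circ\Pi^k .\tag{5.1}$$

The sum is finite and respects eq. (2.3). It is skew in the sense of eq. (2.2), because $\Pi$ changes sign when its two factors are exchanged.

On $V^{\otimes3}$ the operators $\Pi_{12},\Pi_{23},\Pi_{31}$ commute. The derivation property gives

$$\Pi\circ(m_t\otimes1)=(m_t\otimes1)\circ(\Pi_{23}-\Pi_{31}).$$

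Hence the twisted Jacobiator is eq. (2.4) with $u,v,w$ replaced by $u+\Pi_{12}$, $v+\Pi_{23}$, $w+\Pi_{31}$, and so it vanishes.

The $X_r$ remain derivations of the twisted theory, and twisting by $-\Pi$ undoes the twist. A graviton remains a graviton, since derivations annihilate it.

### 5.2. The General Gauging

Consider any $N$-extended SDSG. By Theorem 2 and eqs. (4.1a,b), the operators $K^i=\{\chi^i,\cdot\,\}$ are derivations. Since $V_2=\mathbf Re$, we have

$$\{\chi^i,\chi^j\}=\eta^{ij}e\tag{5.2}$$

with a symmetric matrix $\eta$. It follows that

$$K^iK^j+K^jK^i=\eta^{ij}\{e,\cdot\,\}=0,\qquad D_iK^j+K^jD_i=\delta_i^j\{e,\cdot\,\}=0 .$$

So the derivations $D_i$ and $C^i=K^i-\eta^{ij}D_j$ all anticommute, and $C^i\chi^j=0$. We set

$$\Pi=-\big(\eta^{ij}D_i\otimes D_j+D_i\otimes C^i+C^i\otimes D_i\big).\tag{5.3}$$

Then $\Pi(\chi^k\otimes b)=e\otimes K^kb$ and $\Pi^2(\chi^k\otimes b)=0$. After twisting by $-\Pi$, the lowest bracket of $\chi^k$ with any $b$ becomes

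$$\{\chi^k,b\}-e\,(K^kb)=0 .$$

In this new theory, let $\theta^i$ be multiplication by $\chi^i$. It lies in the centroid by eq. (4.3). Hence $\theta^i\theta^j$ is multiplication by $\chi^i\chi^j$, which is antisymmetric in $i,j$. Also, $D_i\theta^j+\theta^jD_i$ is multiplication by $\delta^j_ie$.

Eqs. (3.1)–(3.3) therefore hold, and the new theory is $\Lambda_N\otimes W$ with $e\in W$. The $C^i$ anticommute with $D_j$ and $\theta^j$, so they come from derivations of $W$.

Conversely, any such data $(W,\eta,C)$ define an SDSG by subsect. 5.1, with $\chi^i=\theta^ie$. Thus:

**Theorem 3.** *For every $N$, the $N$-extended SDSGs are exactly the twists of $\Lambda_N\otimes W$ by the operator (5.3). Here $W$ is a graded unital Jordan–Lie superalgebra with $W_2=\mathbf Re$ and no higher helicity, $\eta^{ij}$ is any symmetric matrix, and the $C^i$ are any anticommuting odd derivations of $W$ that raise the helicity by $\frac12$.*

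In particular, every ungauged model can be gauged with every $\eta$, whatever its matter and higher-derivative couplings. If $\eta$ is invertible, one can remove the $C^i$ by using $(\eta^{-1})_{ij}K^j$ in place of $D_i$. For $W=\mathbf Re$ the only parameter is $\eta$. So the gaugings of the pure multiplet found in Refs. [5,8] are its only self-dual deformations in flat space-time.

## 6. Self-Dual Supergravities with an Action

We say that a theory *has an action* if $V$ carries a non-degenerate symmetric form that pairs $V_h$ with $V_{-h}$ and obeys $([a,b]_t,c)=(a,[b,c]_t)$. Eq. (2.1) then follows from

$$I=\int d^2x\,d^2y\ \Big[\tfrac12(\Phi,\Box\Phi)+\tfrac13\big(\Phi,[\partial_1\Phi,\partial_2\Phi]_\star\big)\Big].\tag{6.1}$$

We now find all $N$-extended SDSGs with an action and exactly $N$ gravitini, so that $W_{3/2}=0$.

### 6.1. Field Content

Put ${\rm Tr}\,a=(e,a)$. Invariance of the form gives $(a,b)={\rm Tr}(ab)$ and ${\rm Tr}\{a,b\}=0$. Conversely, eqs. (4.1b) and (4.4) show that ${\rm Tr}(ab)$ is invariant whenever ${\rm Tr}\{a,b\}=0$.

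Non-degeneracy excludes helicities below $-2$. Since Tr is supported on $V_{-2}$, it vanishes on the images of $D_i$ and $C^i$. The derivation property then lets us move $X_r$ from one factor to the other:

$${\rm Tr}\circ m_t\circ\Pi={\rm Tr}\circ m_t\circ(1\otimes g^{rs}X_rX_s)=0 .$$

So twisting does not change ${\rm Tr}[a,b]_t$. A gauged theory has an action if and only if the ungauged one does.

On $\Lambda_N\otimes W$, the condition ${\rm Tr}\circ D_i=0$ means ${\rm Tr}=\int d^N\theta\ {\rm tr}$, with tr supported on $W_{N/2-2}$. The form ${\rm tr}(ab)$ must pair $W_h$ non-degenerately with $W_{N/2-h}$. In particular, $W_{N/2-2}$ is one-dimensional.

It follows that $N\le8$ and $N\ne7$, and that $W=\mathbf Re$ for $N=8$. For $N\le6$ we have

$$W=\mathbf Re\oplus M\oplus\mathbf R\omega,\qquad M=\bigoplus_{N/2-1\le h\le1}W_h,\qquad {\rm tr}\,\omega=1 .\tag{6.2}$$

The matter part $M$ vanishes for $N=5,6$. The multiplet of $\omega$ plays the role of the Lagrange multipliers in Refs. [3,4].

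### 6.2. Couplings

The couplings are encoded in $\kappa\in W_0$ and in the trilinear forms

$$f(a,b,c)={\rm tr}\big(\{a,b\}c\big),\qquad d(a,b,c)={\rm tr}\big((ab)c\big).$$

The form $f$ is totally antisymmetric and $d$ is totally symmetric. Their values on $e$ are fixed, by $f(e,a,b)=0$ and $d(e,a,b)={\rm tr}(ab)$.

The helicities of the arguments must add up to $1+N/2$ for $f$, and to $2+N/2$ for $d$. Hence all other non-zero components have three arguments in $M$. Their helicities are:

| $N$ | $f$ | $d$ |
|---|---|---|
| 1 | $(1,1,-\frac12),\ (1,\frac12,0),\ (\frac12,\frac12,\frac12)$ | $(1,1,\frac12)$ |
| 2 | $(1,1,0),\ (1,\frac12,\frac12)$ | $(1,1,1)$ |
| 3 | $(1,1,\frac12)$ | none |
| 4 | $(1,1,1)$ | none |

We must impose $\{\kappa,\cdot\,\}=0$ and eqs. (4.1a), (4.1b) and (4.4), with $T$ equal to multiplication by $\kappa$. The centroid property of $T$ then follows from eqs. (4.1b) and (4.4).

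We pair each of the three identities with a fourth element. If one of the four arguments is $e$, the identity follows from the symmetries of $f$ and $d$ and from $\{\kappa,\cdot\,\}=0$. Otherwise every argument has helicity at most 1. Write $\mathfrak g$ for the helicity-1 part of $M$, acting on $W$ by the bracket.

1. Eq. (4.4) requires total helicity $4+N/2>4$, so it imposes nothing.

2. Eq. (4.1a) requires total helicity $2+N/2>2$, so some argument lies in $\mathfrak g$. The identity is totally antisymmetric in its four arguments, and it says that $f$ is $\mathfrak g$-invariant.

3. Eq. (4.1b) says that $d$ is invariant under the bracket with the argument $c$. It requires the helicities $(1,1,1,N/2)$, so that $N\le2$. For $c\in\mathfrak g$ it says that $d$ is $\mathfrak g$-invariant. The remaining case, where $c$ has helicity $\frac12$, follows from this. Indeed, the sum of the identities over the four choices of acting argument vanishes by antisymmetry of the bracket.

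4. The component $f(\kappa,b,c)$ requires $h_b+h_c=1+N/2>1$, so $b$ or $c$ lies in $\mathfrak g$. Thus $\{\kappa,\cdot\,\}=0$ says that $\kappa$ is $\mathfrak g$-invariant.

Invariance of $f$ means that $\mathfrak g$ is a Lie algebra, that it acts on $M$ by a representation, and that the component $Y$ of $f$ with helicities $(\frac12,\frac12,\frac12)$ is invariant. We arrive at the complete list.

**Theorem 4.** *For $N\ge1$, an $N$-extended SDSG with an action and exactly $N$ gravitini exists only if $N\le6$ or $N=8$. These theories are exactly the gaugings, as in Theorem 3, of the following models.*

| $N$ | Matter $M$ | Free data |
|---|---|---|
| 1 | $\mathfrak g\oplus R\oplus R^*\oplus\mathfrak g^*$ | a Lie algebra $\mathfrak g$, a representation $R$, and invariant tensors $Y\in S^3R^*$, $d\in S^2\mathfrak g^*\otimes R^*$, $\kappa\in R^*$ |
| 2 | $\mathfrak g\oplus H\oplus\mathfrak g^*$ | a Lie algebra $\mathfrak g$, a symplectic representation $H$, and invariant tensors $d\in S^3\mathfrak g^*$, $\kappa\in\mathfrak g^*$ |
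| 3 | $\mathfrak g\oplus\mathfrak g^*$ | a Lie algebra $\mathfrak g$ |
| 4 | $\mathfrak g$ | a Lie algebra $\mathfrak g$ with a non-degenerate invariant metric, and $\kappa=\kappa_0\,\omega$ with $\kappa_0\in\mathbf R$ |
| 5, 6, 8 | none | none |

*The summands of $M$ are listed in the order $h=1,\frac12,0,-\frac12$.*

For $N\le3$, the $C^i$ are the anticommuting operators on $M$ that raise the helicity by $\frac12$ and preserve the bilinear form, $f$, $d$ and $\kappa$. For $N\ge4$ no two helicities of $W$ differ by $\frac12$, so $C^i=0$. In particular, the $N=5,6,8$ theories depend on $\eta$ alone and admit no self-dual higher-derivative corrections.

### 6.3. The General $N=4$ Model

As an illustration we write out the $N=4$ entry. Put $\Phi=\Theta e+\mathcal V+\Psi\omega$, where the three superfields depend on $x,y,\theta^i$ and $\mathcal V$ takes values in $\mathfrak g$. Let $P^n(F,G)$ be the result of applying

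$$\big(\partial_1\otimes\partial_2-\partial_2\otimes\partial_1-\eta^{ij}D_i\otimes D_j\big)^n$$

to $F\otimes G$ and multiplying the two factors. Then eq. (6.1) becomes

$$\begin{aligned}I=\int d^2x\,d^2y\,d^4\theta\ \Big[\,&\Psi\big(\Box\Theta+P(\partial_1\Theta,\partial_2\Theta)\big)+\tfrac12\mathcal V_I\Box\mathcal V^I+\tfrac13\mathcal V_I[\partial_1\mathcal V,\partial_2\mathcal V]^I\\&+\Theta\,P(\partial_1\mathcal V^I,\partial_2\mathcal V_I)+\frac{\kappa_0}{18}\,\Theta\,P^3(\partial_1\Theta,\partial_2\Theta)\Big].\end{aligned}\tag{6.3}$$

This is gauged $N=4$ SDSG with vector multiplets and a curvature-squared coupling, exact in $\eta$ and $\kappa_0$. We are not aware of this model in the literature. For $\eta=0$, varying $\Psi$ gives the light-cone equation of the $N=4$ SDSG multiplet of Ref. [3].

## 7. The "No-Go" Barrier

The additional propagating fields of Ref. [3] are those of negative helicity. For a single multiplet, their necessity is a matter of counting states. Theorem 1 shows that other multiplets, higher spins and higher derivatives cannot remove it.

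Let $V=\Lambda_N\otimes W$ be any supersymmetric chiral theory. Its gauge algebra is the Lie algebra $V_1$. The ideal generated by the $\theta^i$ is nilpotent. Hence, if $V_1$ is not nilpotent, then $W_1\neq0$. Likewise, a graviton obeys $ee=e$ and cannot lie in that ideal, so its presence forces $W_2\ne0$. Multiplying $W_1$ or $W_2$ by $\theta^1\cdots\theta^N$, we conclude:

*A supersymmetric chiral theory with a non-nilpotent gauge algebra contains the helicity $1-N/2$, and one with a graviton contains the helicity $2-N/2$. Without negative helicities, therefore, $N\le2$ in the first case and $N\le4$ in the second.*

By Theorem 3 the bound $N\le4$ also holds for gauged SDSG. At $N=4$, the absence of negative helicities forces $W=\mathbf Re$, so that this SDSG is unique up to $\eta$.

The condition on the gauge algebra cannot be weakened to "non-abelian". Let $W$ be spanned by $a,b$ of helicity 2 and $\{a,b\}$ of helicity 3, with all other brackets zero. Then $\Lambda_4\otimes W$ has $N=4$ supersymmetry and no negative helicities. Its gauge algebra is the 13-dimensional Heisenberg algebra.

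## 8. Concluding Remarks

We have reduced the supersymmetric self-dual theories in the AW space-time to finite-dimensional algebra. Supersymmetry contributes a Grassmann factor, self-duality with a graviton is the Jordan–Lie structure, and gauging is a twist. For supergravities with an action the algebra can be solved completely. The Yang–Mills and supergravity models of Refs. [3–5] are the simplest members of this classification.

Our results are perturbative light-cone statements about ordinary massless fields in flat space-time. They do not cover a cosmological constant, conformal supergravity or central charges. Outside sect. 6 we have identified the theories with a known class of algebras, but have not listed those algebras up to isomorphism. Manifestly covariant component actions for models such as (6.3) remain to be written down. Appendix C concerns field-theory graphs only, and does not settle the conjecture of Ref. [3] on the finiteness of $N=2$ strings.

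## Appendix A: Sign Conventions

The Grassmann parity of $V_h$ is $2h$ mod 2. Identities in general elements $a,b,c$ are written for even elements of $V$ tensored with an auxiliary Grassmann algebra. An odd element or operator inserted into such an identity is understood to carry an odd parameter. Removing the parameters produces the usual signs.

The words "symmetric" and "antisymmetric" are meant in this graded sense, while $S^k$ in Theorem 4 is the ordinary symmetric power. Relations among the odd objects $\theta^i,D_i,\chi^i,K^i,C^i$ hold as written. Tensor products of operators act by

$$(X\otimes X')(a\otimes b)=(-1)^{|X'||a|}\,Xa\otimes X'b .$$

## Appendix B: Lorentz Generators and Gauged Supercharges

Let $V$ be self-dual, and let $h$ denote the helicity operator. Translations and the first $SL(2,\mathbf R)$ are manifest symmetries of eq. (2.1). Using eq. (2.3), one checks directly that so are

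$$x\cdot\partial\,\Phi,\qquad(y\cdot\partial-x\cdot\tilde\partial-2h)\Phi,\qquad\sigma_s=(y\cdot\partial-2h+1)\Phi .$$

The first two belong to the second $SL(2,\mathbf R)$. Its remaining generator is $\mathcal R\sigma_s$, which is a symmetry by eq. (2.7). On the wave $\exp\big(p\cdot(y+\zeta x)\big)$, the linear parts of these three generators are

$$\partial_\zeta,\qquad p\cdot\partial_p-2\zeta\partial_\zeta-2h,\qquad\zeta\,(p\cdot\partial_p-2h)-\zeta^2\partial_\zeta .$$

This is the standard action on states of helicity $h$. By rule (A), the non-linear generators obey the same Poincaré algebra as their linear parts.

Now let $V$ be an SDSG. The supercharges $D_i\Phi$ and $\mathcal RD_i\Phi$ exist as in sect. 3. To find the others, put $\chi=\epsilon_i\chi^i$ with odd parameters $\epsilon_i$, and $K=\{\chi,\cdot\,\}$.

The function $\sigma_0=\chi x^A$ solves eq. (2.6) trivially. The expression $\sigma_1=\chi y^A-x^AK\Phi$ obeys $\partial_B\sigma_1=\nabla_B\sigma_0$, so it solves eq. (2.6) as well. Since $\nabla_B\sigma_1$ has no field-independent term, $Q^A=-\mathcal R\sigma_1$ is a symmetry.

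On a free wave, to first order in $\Phi$, one has

$$\nabla_B\sigma_1=-\partial_B[\chi\mu^A,\Phi]_\star,\qquad\mu=y+\zeta x .$$

So the linear part of $Q^A$ is $[\chi\mu^A,\Phi]_\star$. By rule (A), the anticommutators of $Q$ with the supercharges $D_i\Phi$ and $\mathcal RD_i\Phi$ are translations. The anticommutator of two $Q$'s is generated by

$$[\chi^i\mu^A,\chi^j\mu^B]_\star=\eta^{ij}\,e\,\mu^A\mu^B+\epsilon^{AB}\chi^i\chi^j .$$

The first term is a Lorentz rotation and the second is an internal rotation, as in the gauged superalgebra of Ref. [5].

## Appendix C: Vanishing of Loop Graphs

Consider a model of Theorem 4 with $C^i=0$, which is automatic for $N\ge4$. We Fourier transform in $\theta^i$, so that $D_i$ becomes a conserved odd momentum $\pi_i$. The propagator does not depend on $\pi$. The vertex $[\ ,\ ]_{(n)}$ of $W$ depends on it only through the $n$-th power of $\langle p,p'\rangle+\Pi$, where $\Pi$ is bilinear in the odd momenta of two of its legs.

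An $L$-loop graph contains a Berezin integral over $NL$ odd loop momenta. Its integrand vanishes after this integration unless it has degree at least $NL$ in them. For $\eta=0$ the degree is zero, so all loop graphs vanish. This is Siegel's argument [4,5], and it now applies to all these models.

For $\eta\ne0$, take a one-particle-irreducible graph with $L\ge1$ loops and $E$ external legs. Let $E_g$ of the legs belong to the multiplet of $e$. The graph has $E+2(L-1)$ vertices and $E+3(L-1)$ propagators.

The helicities in $W$ add up to $n+1+N/2$ at a vertex of order $n$, and to $N/2$ across a propagator. Summing over the graph, we get

$$\sum_{\rm vertices}n=\sum_{\rm legs}(h-1)+\Big(\frac N2-2\Big)(L-1)\ \le\ E_g+\Big(\frac N2-2\Big)(L-1).$$

A vertex has degree at most $2n$ in the odd loop momenta, and at most $n$ if it carries an external leg. No vertex carries two external legs. A vertex with an external $e$ has $n\ge1$, because $\{e,\cdot\,\}=0$. The total degree is therefore at most

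$$2\sum n-E_g\ \le\ E_g+(N-4)(L-1).$$

Comparing this with $NL$, we find that *the integrand vanishes unless*

$$E_g\ \ge\ N+4(L-1).\tag{C.1}$$

For gauged $N=8$ SDSG this is $E\ge4(L+1)$, twice the bound $E\ge2(L+1)$ of Ref. [5].

## REFERENCES

[1] R.S. Ward, Phil. Trans. Roy. Soc. Lond. **A315** (1985) 451.

[2] H. Ooguri and C. Vafa, Nucl. Phys. **B361** (1991) 469.

[3] S.V. Ketov, H. Nishino and S.J. Gates, Jr., *Self-Dual Supersymmetry and Supergravity in Atiyah–Ward Space-Time*, Nucl. Phys. **B393** (1993) 149.

[4] W. Siegel, Phys. Rev. **D46** (1992) R3235.

[5] W. Siegel, *Self-Dual N=8 Supergravity as Closed N=2(4) Strings*, Phys. Rev. **D47** (1993) 2504, hep-th/9207043.

[6] E. Bergshoeff and E. Sezgin, Phys. Lett. **B292** (1992) 87.

[7] Ch. Devchand and V. Ogievetsky, Nucl. Phys. **B481** (1996) 188.

[8] M. Wolf, Class. Quant. Grav. **24** (2007) 6287; L.J. Mason and M. Wolf, Commun. Math. Phys. **288** (2009) 97.

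[9] R.R. Metsaev, JHEP **11** (2019) 084; M. Tsulaia and D. Weissman, *Supersymmetric Quantum Chiral Higher Spin Gravity*, JHEP **12** (2022) 002.

[10] R.R. Metsaev, Mod. Phys. Lett. **A6** (1991) 359 and 2411; D. Ponomarev and E. Skvortsov, J. Phys. **A50** (2017) 095401.

[11] D. Ponomarev, *Chiral Higher Spin Theories and Self-Duality*, JHEP **12** (2017) 141, arXiv:1710.00270.

[12] I.A.B. Strachan, Phys. Lett. **B283** (1992) 63; W. Bu, S. Heuveline and D. Skinner, arXiv:2208.13750; R. Monteiro, JHEP **03** (2023) 062, arXiv:2212.11266.

[13] J. Mago, L. Ren, A. Yelleshpur Srikant and A. Volovich, arXiv:2111.11356; L. Ren, M. Spradlin, A. Yelleshpur Srikant and A. Volovich, arXiv:2206.08322.

[14] M. Serrani, *On Classification of (Self-Dual) Higher-Spin Gravities in Flat Space*, JHEP **08** (2025) 032, arXiv:2505.12839.

[15] M. Serrani, *Associativity of Celestial OPE, Higher Spins and Self-Duality*, JHEP **04** (2026) 047, arXiv:2508.16804; Ph.D. thesis, arXiv:2607.28183.

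[16] J.F. Plebanski, J. Math. Phys. **16** (1975) 2395.

[17] L.J. Mason and N.M.J. Woodhouse, *Integrability, Self-Duality, and Twistor Theory*, Oxford University Press, 1996.

[18] A. Ball, M. Spradlin, A. Yelleshpur Srikant and A. Volovich, *Supersymmetry and the Celestial Jacobi Identity*, JHEP **04** (2024) 099.

[19] E. Grgin and A. Petersen, J. Math. Phys. **15** (1974) 764; M. Markl and E. Remm, J. Algebra **299** (2006) 171.
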